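\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{\Large Local Limit Theorems for Monotone Message Passing\\ on Sparse Random Graphs}
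\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cores of graphs, hypergraphs and digraphs, the Karp--Sipser core and the final set of bootstrap percolation can all be read off the greatest fixed point of a monotone Warning Propagation rule. A law of large numbers is known for general rules, whereas Gaussian fluctuations have been established one process at a time. We prove a central limit theorem with explicit covariance, and a local limit theorem in total variation, for every monotone rule on a coloured configuration model whose limiting message law is stable and has full support. General rules require an exponential moment of the degrees; threshold rules require only the first moment. In particular, the exponential moment condition in the $k$-core theorem of Janson and Luczak (2008) is reduced to the first moment for multigraphs and to the second for simple graphs. Local limit theorems follow for hypergraph cores and for the Karp--Sipser core.
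\end{abstract}

\section{Introduction}

This article determines the fluctuations of monotone peeling processes on sparse random graphs. The best known such process deletes vertices of degree less than $k$ until only the \emph{$k$-core} is left. Its outcome can be computed by passing messages along the edges. One sets all messages to $1$ and iterates
\begin{equation}\label{eq:core}
 m_{v\to w}=\one\Big\{\sum_{u\sim v,\ u\ne w}m_{u\to v}\ge k-1\Big\}.
\end{equation}
The core consists of the vertices that finally receive at least $k$ ones. A second example is the leaf removal of \citet{ks81}, which repeatedly deletes a vertex of degree one together with its neighbour. The surviving non-isolated vertices span the \emph{Karp--Sipser core}. Here all messages start at $*$, and
\begin{equation}\label{eq:ks}
 m_{v\to w}=\begin{cases}
 \sL&\text{if }m_{u\to v}=\sM\text{ for all }u\sim v,\ u\neq w,\\
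 \sM&\text{if }m_{u\to v}=\sL\text{ for some }u\sim v,\ u\neq w,\\
 *&\text{otherwise.}\end{cases}
\end{equation}
Schemes of this kind are called \emph{Warning Propagation}. Both \eqref{eq:core} and \eqref{eq:ks} are monotone for an order in which the initial message is the greatest one. The same holds for the rules that describe cores of hypergraphs and digraphs, bootstrap percolation and iterative erasure decoding.

To first order these processes are well understood. \citet{psw96} found the size of the $k$-core of the Erd\H os--R\'enyi graph. \citet{cckl21} and \citet{clr21} proved a law of large numbers for general rules, provided that the corresponding recursion on a Galton--Watson tree has a stable limit.

Second order results, in contrast, concern individual processes. \citet{jl08} proved a central limit theorem for the $k$-core with given degrees $d_v$, under the condition $\sum_vA^{d_v}=O(n)$ for every $A>1$. They remarked that this condition can probably be relaxed. \citet{aekp25} gave a short proof for the binomial random graph, and \citet{abc21} treated threshold diffusions. Gaussian fluctuations of leaf removal on Erd\H os--R\'enyi graphs are studied by \citet{kreacic17} and \citet{gkss24}. The general theorem of \citet{br19} applies to local statistics, but the final messages may depend on arbitrarily distant vertices. Local limit theorems are scarcer still. They were obtained for the giant component and its $2$-core by \citet{pw05}, and for the $k$-core of $G(n,m)$ by \citet{ccks19}, who expected their approach to be useful for similar structures. To our knowledge it has remained open whether stability, which yields the law of large numbers for general rules, also yields central and local limit theorems.

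We answer this question for all monotone rules whose limiting message law has full support. The peeling process itself is never analysed. The probability that a prescribed system of messages is \emph{some} fixed point is a ratio of factorials. We show that the only obstructions to its being the \emph{greatest} fixed point are short cycles, which are absent with a limiting probability $\zeta$. A determinant identity then shows that the expected number of fixed points with typical statistics is asymptotically $1/\zeta$. These fixed points therefore carry all the probability, and the law of the final messages is determined in total variation.

The closest earlier work is \citet{ccks19}. The ideas of planting the messages, and of excluding the structures on which they could be flipped, were developed there for the $k$-core. The balance between a Gaussian determinant and short cycles is familiar from small subgraph conditioning \citep{rw94,janson95}; a related identity for the Bethe free energy is due to \citet{wf09}.

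Section~\ref{sec:pre} sets up the model and its assumptions. The limit theorems are stated in Section~\ref{sec:main} and applied to cores in Section~\ref{sec:app}. Section~\ref{sec:disc} describes what is not covered. The proofs are collected in the Appendix.

\section{Preliminary Results}\label{sec:pre}

Fix a finite set of \emph{colours} with an involution $c\mapsto\bar c$. For each colour $c$ let $A_c$ be a finite partially ordered alphabet with a greatest element $\top$. A half-edge of colour $c$ receives a letter of $A_c$, its \emph{input}, and emits a letter of $A_{\bar c}$, its \emph{output}. Fix also a countable set of \emph{types}. A type $t$ consists of $d(t)$ half-edges $h$ with colours $c(h)$ and, for each of them, an order preserving map that computes the output at $h$ from the inputs at the other half-edges of $t$.

Give the vertices $v=1,\dots,n$ types $t_v$, which may depend on $n$. Put $d_v=d(t_v)$, let $\mu_n$ be the empirical distribution of the types, and let $H_c$ be the set of half-edges of colour $c$. We require $|H_c|=|H_{\bar c}|$, and that $|H_c|$ is even if $c=\bar c$. The multigraph $G$ arises from a uniformly random pairing $h\mapsto h'$ that matches $H_c$ with $H_{\bar c}$ for all $c$. One colour gives the usual configuration model. Two colours $c\ne\bar c$ give digraphs and incidence graphs of hypergraphs.

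An \emph{assignment} $x=(x_h)$ specifies all inputs. Write $y_h(x)$ for the resulting output at $h$, and $x|_v$ for the inputs at $v$. One round of Warning Propagation is the monotone map $\Psi(x)_h=y_{h'}(x)$. The iterates $\Psi^j(\top)$ decrease to a fixed point $x^*$, and by monotonicity
\begin{equation}\label{eq:tarski}
 x\le\Psi(x)\quad\Longrightarrow\quad x\le x^*.
\end{equation}

Call a type \emph{$K$-saturating} if all its half-edges have the same colour $c$ and there is a letter $b$ with the following property: the output at a half-edge is $b$ whenever each letter of $A_c$ occurs at least $K$ times among the other inputs. Rules \eqref{eq:core} and \eqref{eq:ks} are saturating, with $K=k-1$ and $K=1$. Our first two assumptions are:
\begin{itemize}
\item[(C1)] $\mu_n$ converges to a probability distribution $\mu$, and $\sum_t\mu_n(t)d(t)\to\sum_t\mu(t)d(t)<\infty$. The limits $m_c=\lim|H_c|/n$ are positive.
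\item[(C2)] For some $K$ and some $\gamma>0$, the sum of $e^{\gamma d_v}$ over the vertices that are \emph{not} $K$-saturating is $O(n)$.
\end{itemize}
Thus the rule is arbitrary if the degrees have an exponential moment, and the degrees are subject only to (C1) if the rule is saturating.

Let $q=(q_c)$ be a family of laws on the alphabets. Under $\PP_q$, inputs are independent and $x_h$ has law $q_{c(h)}$. The tree recursion is
\[
 \Phi(q)_{\bar c}(b)=\frac1{m_c}\sum_t\mu(t)\sum_{h\in t:\ c(h)=c}\PP_q(y_h=b).
\]
Define $\Phi_n$ in the same way from $\mu_n$ and $|H_c|/n$. The map $\Phi$ is continuous and preserves the stochastic order, so $\Phi^j(\delta_\top)$ decreases to a fixed point $p$. We assume:
\begin{itemize}
\item[(C3)] All probabilities $p_c(a)$ are positive, and the derivative $D\Phi(p)$, acting on families of signed measures of mass zero, has spectral radius less than one.
\end{itemize}

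\begin{lemma}\label{lem:fix}
Suppose that \textup{(C1)} and \textup{(C2)} hold and that $p$ is positive. Then $\Phi$ is continuously differentiable near $p$, and $\Phi_n\to\Phi$ in $C^1$ there. Under \textup{(C3)} there is a neighbourhood of $p$ in which, for large $n$, the map $\Phi_n$ has exactly one fixed point $p_n$, and $p_n\to p$.
\end{lemma}

From now on (C1)--(C3) are in force, and $\PP_0=\PP_{p_n}$ denotes the product law on assignments. The \emph{state} of a half-edge is $s_h=(c(h),x_h,y_h(x))$. Let $\cS$ be the set of all triples $s=(c,a,b)$ with $a\in A_c$ and $b\in A_{\bar c}$, and put
\[
 \bar s=(\bar c,b,a),\qquad \pi(s)=m_c\,p_c(a)\,p_{\bar c}(b)=\pi(\bar s).
\]
An assignment is a fixed point if and only if $s_{h'}=\bar s_h$ for all $h$. Let $M(s)$ be the number of half-edges in state $s$. We call $x$, or $M$, \emph{admissible} if $M(s)=M(\bar s)$ for all $s$ and $M(s)$ is even whenever $s=\bar s$. Only admissible assignments can be fixed points, and for them
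\begin{equation}\label{eq:first}
 \PP(\Psi(x)=x)=\frac{\prod_{\{s,\bar s\}:\,s\ne\bar s}M(s)!\ \prod_{s=\bar s}(M(s)-1)!!}{\prod_{\{c,\bar c\}:\,c\ne\bar c}|H_c|!\ \prod_{c=\bar c}(|H_c|-1)!!}.
\end{equation}

Equip $\R^{\cS}$ with the inner product $\ip g{\tilde g}=\sum_s\pi(s)g(s)\tilde g(s)$ and its norm $|\cdot|$. Let $V$ be the orthogonal complement of the functions that depend on the colour only. The involution $(Sg)(s)=g(\bar s)$ splits $V$ into eigenspaces $V_+$ and $V_-$. The normalized state counts are
\[
 z(s)=\frac{M(s)-\E_0M(s)}{\sqrt n\,\pi(s)},\qquad z=z(x)\in V .
\]
Since $y_h$ does not depend on $x_h$ and $\Phi_n(p_n)=p_n$, we have $\E_0M(c,a,b)=|H_c|\,p_{n,c}(a)\,p_{n,\bar c}(b)$. Hence $\E_0M(s)=\E_0M(\bar s)$, and $z\in V_+$ for admissible $x$.

A \emph{statistic} is an $\R^\nu$-valued function
\[
 Y(x)=\sum_vf(t_v,x|_v)+\frac12\sum_he(s_h),
\]
where $f$ is bounded and $e(s)=e(\bar s)$. At a fixed point the second term is a sum over edges. Put $\widehat Y=(Y-\E_0Y)/\sqrt n$. For a single vertex of type $t$, let $Y_t$ be its contribution to $Y$, and let $X_t(g)=\sum_{h\in t}g(s_h)$. Define $\Gamma:V\to V$, $\Lambda:V\to\R^\nu$ and a matrix $\Sigma_0$ by
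\begin{gather*}
 \ip g{\Gamma\tilde g}=\sum_t\mu(t)\Cov_p(X_t(g),X_t(\tilde g)),\\
 \Lambda g=\sum_t\mu(t)\Cov_p(Y_t,X_t(g)),\qquad
 \Sigma_0=\sum_t\mu(t)\Cov_p(Y_t).
\end{gather*}
These quantities involve only one vertex with independent inputs.

\begin{lemma}\label{lem:cov}
\textup{(a)} The three series converge absolutely. Under $\PP_0$, the pair $(z,\widehat Y)$ converges in distribution to a centred Gaussian pair $(Z,Y_\infty)$ with covariances $\Gamma$, $\Lambda$ and $\Sigma_0$.

\textup{(b)} The operator $B=S(\Gamma-I)$ has spectral radius less than one. Thus $I+S-\Gamma=S(I-B)$ is invertible. Moreover $\zeta:=\det(I-B)^{1/2}\in(0,1]$.
\end{lemma}

To include simple graphs, fix a finite, possibly empty, set of \emph{forbidden} colour patterns of cycles. Loops and double edges count as cycles of length one and two. Let $\cG$ be the event that $G$ has no forbidden cycle. If some pattern is forbidden, and only then, we also assume:
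\begin{itemize}
\item[(C4)] $\sum_t\mu_n(t)d(t)^2\to\sum_t\mu(t)d(t)^2<\infty$.
\end{itemize}

\section{Main Results}\label{sec:main}

Everything rests on the following description of the joint law of all final messages in terms of the explicit quantity \eqref{eq:first}.

\begin{thm}\label{thm:law}
The probability $\PP(\cG)$ has a positive limit, and
\[
 \lim_{R\to\infty}\limsup_{n\to\infty}\sum_x\Big|\PP(x^*=x\mid\cG)-\zeta\,\PP(\Psi(x)=x)\,\one\{|z(x)|\le R\}\Big|=0 .
\]
\end{thm}

A local limit theorem needs an arithmetic condition. Suppose that $f$ and $e$ take values in $\Z^\nu$. Consider pairs $(\theta,\chi)$, where $\theta\in(\R/2\pi\Z)^\nu$ and $\chi$ maps $\cS$ to the unit circle, such that
\begin{equation}\label{eq:group}
 \chi(s)\chi(\bar s)=\exp(\ii\theta\cdot e(s))\quad\text{for all }s\in\cS.
\end{equation}
We call $Y$ \emph{aperiodic} if $\theta=0$ for every such pair with the following property:
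\begin{equation}\label{eq:const}
 \text{if }\mu(t)>0,\text{ then }\exp(\ii\theta\cdot f(t,\xi))\prod_{h\in t}\chi(s_h)\text{ does not depend on the inputs }\xi .
\end{equation}

\begin{thm}\label{thm:llt}
Let $Y$ be a statistic and put
\[
 \Sigma=\Sigma_0+\Lambda(I+S-\Gamma)^{-1}\Lambda^* .
\]
\textup{(a)} Given $\cG$, the vector $\widehat Y(x^*)$ converges in distribution to $N(0,\Sigma)$.

\noindent\textup{(b)} If $Y$ is aperiodic, then $\Sigma$ is invertible and, with $\varphi_\Sigma$ the density of $N(0,\Sigma)$,
\[
 \sum_{y\in\Z^\nu}\Big|\PP(Y(x^*)=y\mid\cG)-n^{-\nu/2}\varphi_\Sigma\Big(\frac{y-\E_0Y}{\sqrt n}\Big)\Big|\longrightarrow0 .
\]
Along any sequence $y=y_n=\E_0Y+O(\sqrt n)$, the ratio of the first term to the second has lower limit at least one. It tends to one if $z$ stays bounded on the admissible assignments with $Y=y_n$.
\end{thm}

\begin{rem}
Aperiodicity cannot be dropped. Suppose that \eqref{eq:group} and \eqref{eq:const} hold with $\theta\ne0$, and that only types with $\mu(t)>0$ occur. Multiplying \eqref{eq:const} over the vertices shows that $\exp(\ii\theta\cdot Y(x^*))$ is deterministic, which contradicts the conclusion of (b).
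\end{rem}

Random degrees add an independent Gaussian term.

\begin{cor}\label{cor:random}
Let the types be random and, given the types, let $G$ have the law $\PP(\,\cdot\mid\cG)$. Suppose that the assumptions hold in probability, with a deterministic $\mu$. Suppose also that $\sqrt n\sum_t(\mu_n(t)-\mu(t))\psi(t)$ has a centred normal limit whenever $\psi(t)=O(1+d(t))$. Then part \textup{(a)} and the total variation statement in part \textup{(b)} of Theorem~\ref{thm:llt} hold with $n\sum_t\mu(t)\E_pY_t$ in place of $\E_0Y$ and $\Sigma+\Sigma'$ in place of $\Sigma$, for a positive semidefinite $\Sigma'$.
\end{cor}

This applies to $G(n,\lambda/n)$ and to $G(n,m)$ with $m=\lambda n/2+o(\sqrt n)$. Given their degrees, both are uniform simple graphs, and the degrees have bounded exponential moments. Moreover, let $N_j$ count the vertices of degree $j$. \citet{janson07} proved for both models that $n^{-1/2}\sum_ja_j(N_j-ne^{-\lambda}\lambda^j/j!)$ has a centred normal limit whenever $a_j$ grows at most exponentially.

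\section{Applications}\label{sec:app}

For a given process one has to check (C3), which concerns a map in finite dimension, and aperiodicity, which usually follows from a few input patterns. We carry this out for the two examples of the introduction.

\subsection*{Cores of Graphs and Hypergraphs}

Take $n$ vertices with degrees $d_v$, and hyperedges with sizes $r_j\ge2$, where $\sum_vd_v=\sum_jr_j$. Match their half-edges uniformly at random. For $k\ge2$, the $k$-core is what remains after repeatedly deleting vertices of degree less than $k$ together with their hyperedges. Suppose that the empirical laws of the degrees and of the sizes converge, together with their means, to the laws of integrable variables $D$ and $R$, with $\E D>0$. Put
\[
 \phi_1(q)=\frac{\E\big[D\,\one\{\mathrm{Bin}(D-1,q)\ge k-1\}\big]}{\E D},\qquad
 \phi_2(q)=\frac{\E[Rq^{R-1}]}{\E R},
\]
and let $\phi_{1,n},\phi_{2,n}$ be the empirical versions.

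\begin{cor}\label{cor:core}
Let $p$ be the largest fixed point of $\phi_2\circ\phi_1$ in $[0,1]$, and suppose that $0<p<1$ and $(\phi_2\circ\phi_1)'(p)<1$. Then the numbers of vertices and hyperedges of the $k$-core satisfy both parts of Theorem~\ref{thm:llt}, with an invertible covariance matrix and the centring
\[
 \Big(\sum_v\PP(\mathrm{Bin}(d_v,p_n)\ge k),\ \sum_j\phi_{1,n}(p_n)^{r_j}\Big),
\]
where $p_n\to p$ is a fixed point of $\phi_{2,n}\circ\phi_{1,n}$. If all $r_j=2$ and $n^{-1}\sum_vd_v^2\to\E D^2<\infty$, the same holds for the uniform simple graph with these degrees.
\end{cor}

For graphs, the conditions on $p$ are those of Theorem~3.4 in \citet{jl08}. Corollary~\ref{cor:core} removes the exponential moments from that theorem and upgrades it to a local limit theorem. In the multigraph the fluctuations are Gaussian and of order $\sqrt n$ even when the degrees have infinite variance.

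\subsection*{The Karp--Sipser Core}

Order the alphabet of \eqref{eq:ks} by $\sL<*$ and $\sM<*$. The first order size of the Karp--Sipser core in the configuration model was studied by \citet{clz25}.

\begin{cor}\label{cor:ks}
Consider a degree sequence that satisfies \textup{(C1)}, with limit $D$, and suppose that rule \eqref{eq:ks} satisfies \textup{(C3)}. Then the numbers of vertices and edges of the Karp--Sipser core satisfy Theorem~\ref{thm:llt}\textup{(a)}. They satisfy Theorem~\ref{thm:llt}\textup{(b)} if $D$ takes each of the values $1,2,3$ with positive probability. For every $\lambda>e$, they satisfy the local limit theorem of Corollary~\ref{cor:random} in $G(n,\lambda/n)$ and in $G(n,\lfloor\lambda n/2\rfloor)$.
\end{cor}

\section{Discussion}\label{sec:disc}

We have shown that a stable limit with full support forces Gaussian behaviour, down to the lattice scale, for every monotone rule. Bootstrap percolation with bounded thresholds is saturating, so it requires only (C1) and (C3). The rules for cores of digraphs and of multilayer graphs use several colours at one vertex, so for them (C2) asks for an exponential moment.

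Some cases are not covered. Stability cannot simply be omitted, since the $k$-core has a non-normal limit at its threshold \citep{jl08}. We do not treat letters of limiting probability zero, rules that are not monotone, or uniform simple graphs whose degrees have infinite variance. Finally, for a general statistic our local limit theorem holds in total variation, with a pointwise lower bound. For the $k$-core of $G(n,m)$, the theorem of \citet{ccks19} is pointwise and in that respect stronger. A pointwise upper bound for all statistics would require quantitative tail estimates for $z(x^*)$.

\vspace{.5cm}
\noindent{\Large\textbf{Appendix}}
\appendix

\medskip\noindent
Appendix~\ref{app:proofs} proves the results stated above. The proof of the two theorems uses Appendix~\ref{app:planted}, which decides when a planted fixed point is the greatest one, and Appendix~\ref{app:count}, which counts fixed points. Those two parts rely only on what precedes that proof. The letter $C$ denotes constants that do not depend on $n$.

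\section{Proofs}\label{app:proofs}

Fix $\beta>0$ with $4\beta\le\min p_c(a)$, and decrease $\gamma$ so that $\gamma\le2\beta^2$. Below, $q$ ranges over the families with all entries at least $3\beta$. Call the inputs $\xi$ at a type $t$ \emph{robust} if $t$ is $K$-saturating and every letter occurs at least $K+1+\beta d(t)$ times. Changing at most $\beta d(t)$ robust inputs changes no output. Put
\[
 \omega(t,\xi)=e^{\gamma d(t)}\,\one\{\xi\text{ is not robust}\}.
\]
For saturating types, Hoeffding's inequality gives $\PP_q(\text{not robust})\le Ce^{-2\beta^2d(t)}$. Together with (C2) this yields
\begin{equation}\label{eq:omega}
 \sup_{n,q}\sum_t\mu_n(t)\E_q\omega(t,\xi)<\infty .
\end{equation}
The degrees are uniformly integrable by (C1). Therefore
\begin{equation}\label{eq:tail}
 \lim_{L\to\infty}\sup_{n,q}\sum_{d(t)>L}\mu_n(t)\big(d(t)+d(t)^2\,\PP_q(\text{not robust})\big)=0 .
\end{equation}
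By Fatou's lemma both statements also hold for $\mu$.

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Each type contributes a polynomial in $q$. Its derivative is a sum, over pairs of distinct half-edges $h,k$, of expected changes of $\one\{y_k=b\}$ caused by changing $x_h$. If $d(t)\ge1/\beta$, it is therefore bounded by $Cd(t)^2\PP_q(\text{not robust})$. Types with $d(t)\le L$ contribute uniformly bounded terms, and $\mu_n\to\mu$ in $\ell^1$. Now \eqref{eq:tail} gives the $C^1$ convergence. Under (C3), the map
\[
 q\mapsto q-(I-D\Phi(p))^{-1}(q-\Phi_n(q))
\]
has derivative of norm at most $1/2$ on a small ball around $p$ for large $n$, and it moves $p$ by $o(1)$. Banach's fixed point theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
(a) On robust inputs, $X_t(g)$ coincides with a sum $\sum_hg(c,x_h,b)$ of independent terms. Hence
\[
 \Var_qX_t(g)\le C\big(d(t)+d(t)^2\,\PP_q(\text{not robust})\big),
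\]
and the same bound holds for the coordinates of $Y_t$. By \eqref{eq:tail} the series converge, and the vertices of degree above $L$ contribute a variance to $(z,\widehat Y)$ that tends to zero as $L\to\infty$, uniformly in $n$. The other vertices contribute bounded independent summands with convergent average covariance. Apply the central limit theorem to them and let $L\to\infty$ \citep[Theorem~3.2]{billingsley99}.

(b) \emph{Step 1: propagation of changes.} Let $h\ne k$ be half-edges of one type, and fix the inputs at all its other half-edges. This defines a monotone map $\alpha_{hk}:x_h\mapsto y_k$, which does not involve $x_k$. Define a matrix indexed by triples $(c,a,a')$ with $a<a'$ in $A_c$:
\[
 T\big((c,a,a'),(\tilde c,\tilde a,\tilde a')\big)=\frac1{m_c}\sum_t\mu(t)\sum_{h\ne k}\PP_p\big(\alpha_{hk}(a)=\tilde a,\ \alpha_{hk}(a')=\tilde a'\big).
\]
Here $h,k\in t$ satisfy $c(h)=c$ and $\overline{c(k)}=\tilde c$. The entries are finite by \eqref{eq:tail}. For an index $\iota=(c,a,a')$ let $\varepsilon_\iota=(\delta_{a'}-\delta_a)/m_c$, placed in coordinate $c$. Differentiation gives $D\Phi(p)\varepsilon_\iota=\sum_{\tilde\iota}T(\iota,\tilde\iota)\varepsilon_{\tilde\iota}$. The height $\hgt(a)=\#\{b:b\le a\}$ has a positive integral against every $\varepsilon_\iota$. So the entries of $T^\ell$ are at most $C\|D\Phi(p)^\ell\|$, and $T$ has spectral radius less than one.

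\emph{Step 2: cycles.} A \emph{shape} of length $\ell\ge1$ is a sequence $\sigma=(t_j,h_j,k_j)_{j\in\Z/\ell\Z}$, where $h_j\ne k_j$ are half-edges of $t_j$ and $c(h_{j+1})=\overline{c(k_j)}$. Its weight is $w(\sigma)=\prod_j\mu(t_j)/m_{c(h_j)}$. Given the inputs at all other half-edges of its $\ell$ vertices, consider the \emph{cycle equations}
\begin{equation}\label{eq:cycle}
 x_{h_{j+1}}=\alpha_{h_jk_j}(x_{h_j}),\qquad x_{k_{j-1}}=\alpha_{k_jh_j}(x_{k_j}),\qquad j\in\Z/\ell\Z .
\end{equation}
The two directions form separate monotone systems, and each has a greatest solution. Let $F\ge1$ be the number of solutions of \eqref{eq:cycle}, and put
\[
 \lambda_\ell=\frac1{2\ell}\sum_{\sigma\text{ of length }\ell}w(\sigma)\,\E_p(F-1).
\]
We have $F\le\max_c|A_c|^2$. If $F>1$, then one direction has a second solution. It lies strictly below the greatest one at every position, because solutions that agree at one position agree everywhere. Consequently
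\begin{equation}\label{eq:lambda}
 0\le2\ell\lambda_\ell\le C\tr T^\ell .
\end{equation}

\emph{Step 3: the identity $\tr B^\ell=2\ell\lambda_\ell$.} Decompose $\R^{\cS}$ orthogonally as
\[
 \cF_{\rm in}\oplus\cF_{\rm mix}\oplus\cF_0\oplus\cF_{\rm out}.
\]
Here $\cF_0$ consists of the functions of $c$. The spaces $\cF_{\rm in}$ and $\cF_{\rm out}$ consist of the functions of $(c,a)$, respectively $(c,b)$, that are centred for each $c$. The functions in $\cF_{\rm mix}$ are centred in $a$ and in $b$ separately. The involution $S$ exchanges $\cF_{\rm in}$ and $\cF_{\rm out}$ and preserves the other two spaces. For fixed $L$ define symmetric bilinear forms, identified with operators, by
\begin{align*}
 Q(g,\tilde g)&=\sum_{d(t)\le L}\mu(t)\sum_{h\ne k}\E_p\,g(s_h)\tilde g(s_k),\\
 Q'(g,\tilde g)&=\sum_{d(t)\le L}\mu(t)\,\E_pX_t(g)\,\E_pX_t(\tilde g).
\end{align*}
Since $\sum_t\mu(t)\sum_h\PP_p(s_h=s)=\pi(s)$, the restriction of the form $Q-Q'$ to $V$ converges to $\Gamma-I$ as $L\to\infty$.

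Expanding the trace in the basis of indicator functions gives
\begin{equation}\label{eq:trace}
 \tr(SQ)^\ell=\sum_\sigma\E_p\prod_j\frac{\mu(t_j)\,\one\{s_{h_{j+1}}=\bar s_{k_j}\}}{\pi(s_{k_j})}=\sum_\sigma w(\sigma)\,\E_pF,
\end{equation}
with sums over the shapes of length $\ell$ whose degrees are at most $L$. For the second equality, note that $\pi(s_{k_j})$ equals $m_{c(k_j)}$ times the probabilities of the two inputs $x_{k_j}$ and $x_{h_{j+1}}$. In the same way, the $\ell$th power of the diagonal block of $SQ$ on $\cF_0$ has trace $\sum_\sigma w(\sigma)$.

For $h\ne k$, the input $x_h$ is independent of $(y_h,x_k)$. Hence, for $g\in\cF_{\rm in}\oplus\cF_{\rm mix}$,
\[
 Q(g,\tilde g)=0\ \text{ for all }\tilde g\in\cF_0\oplus\cF_{\rm in},\qquad\text{and}\qquad Q'(g,\cdot\,)=0 .
\]
By the first relation, $SQ$ maps $\cF_{\rm in}$ into itself, $\cF_{\rm mix}$ into $\cF_{\rm in}\oplus\cF_{\rm mix}$, and $\cF_0$ into $\cF_{\rm in}\oplus\cF_0$. So $SQ$ is block triangular. By the second relation, the compression of $S(Q-Q')$ to $V$ is block triangular as well, with the same diagonal blocks on $\cF_{\rm in}$, $\cF_{\rm mix}$ and $\cF_{\rm out}$. Its $\ell$th power therefore has trace $\sum_\sigma w(\sigma)\E_p(F-1)$. Letting $L\to\infty$ proves the identity.

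The series $\sum_\ell u^\ell\tr B^\ell$ has a pole at the reciprocal of every nonzero eigenvalue of $B$. By \eqref{eq:lambda}, the spectral radius of $B$ is thus less than one. Expanding $\log\det(I-B)$ gives
\begin{equation}\label{eq:zeta}
 \zeta=\exp\Big(-\sum_{\ell\ge1}\lambda_\ell\Big)\in(0,1].\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:law} and~\ref{thm:llt}]
We use the weight $W$, the event $E_n$ and the probability measure $\Pi$ of Appendix~\ref{app:count}, and the constant $\varsigma>0$ of Lemma~\ref{lem:planted}. For admissible $x$ let $\varrho(x)=\PP(x^*=x,\ \cG\mid\Psi(x)=x)$, so that
\begin{equation}\label{eq:basic}
 \PP(x^*=x,\ \cG)=\PP_0(x)\,W(x)\,\varrho(x).
\end{equation}

We first show that $\varrho(x)\to\zeta\varsigma$ in probability under $\PP_0(\,\cdot\mid E_n)$. Under $\PP_0$, the probability that a given frequency in (R1) of Appendix~\ref{app:planted} misses its limit by a fixed amount is exponentially small. By Lemma~\ref{lem:local}, $\PP_0(E_n)$ is only polynomially small. So (R1) holds in conditional probability. The last assertion of Lemma~\ref{lem:local} gives
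\[
 \E_0[\omega(t_v,x|_v)\mid E_n]\le C\,\E_0\,\omega(t_v,x|_v).
\]
By \eqref{eq:omega}, the variables $n^{-1}\sum_v\omega(t_v,x|_v)$ are conditionally tight. Hence for each $\varepsilon>0$ there are sets of assignments, of conditional probability at least $1-\varepsilon$ for large $n$, such that every sequence chosen from them satisfies (R1) and (R2). By Lemma~\ref{lem:planted}, $\varrho\to\zeta\varsigma$ uniformly on these sets.

Now let $E_n$ be the event that $x$ is admissible. By Lemmata~\ref{lem:local} and~\ref{lem:weight}, $\PP_0(E_n)W$ is bounded on $\{|z|\le R\}$. Thus \eqref{eq:basic} gives
\begin{equation}\label{eq:l1}
 \sum_{|z(x)|\le R}\big|\PP(x^*=x,\ \cG)-\zeta\varsigma\,\PP(\Psi(x)=x)\big|\longrightarrow0 .
\end{equation}
Let $\psi(z,y)$ be bounded and continuous and vanish for large $|z|$. The same lemmata give
\begin{equation}\label{eq:vague}
 \E\big[\psi(z(x^*),\widehat Y(x^*));\ \cG\big]\longrightarrow\varsigma\int\psi\,d\Pi .
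\end{equation}
Apply this first with no forbidden pattern, where $\varsigma=1$. Since $\Pi$ has total mass one by Lemma~\ref{lem:gauss}, the sequence $z(x^*)$ is tight. Therefore \eqref{eq:vague} extends to all bounded continuous $\psi$, whichever patterns are forbidden. In particular $\PP(\cG)\to\varsigma$. Theorem~\ref{thm:law} now follows from \eqref{eq:l1}, and Theorem~\ref{thm:llt}(a) from Lemma~\ref{lem:gauss}.

Finally let $Y$ be aperiodic. By Lemma~\ref{lem:local} the pair $(Z_-,Y_\infty)$ is nondegenerate. So the second marginal of $\Pi$ has a density, and $\Sigma$ is invertible. Let $(y_n-\E_0Y)/\sqrt n\to\hat y$, and include the condition $Y=y_n$ in $E_n$. For continuous $\psi$ with compact support, \eqref{eq:basic} and Lemmata~\ref{lem:local} and~\ref{lem:weight} yield
\[
 n^{\nu/2}\,\E\big[\psi(z(x^*));\ Y(x^*)=y_n\mid\cG\big]\longrightarrow\varphi_\Sigma(\hat y)\int\psi(z)\,\Pi(dz\mid\hat y),
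\]
where $\Pi(\,\cdot\mid\hat y)$ is the Gaussian conditional law. Letting $\psi\uparrow1$ proves the pointwise lower bound. If $z$ is bounded on $E_n$, take $\psi=1$ on its range to obtain equality. The probability densities
\[
 \hat y\mapsto n^{\nu/2}\,\PP\big(Y(x^*)=\lfloor\E_0Y+\sqrt n\,\hat y\rfloor\mid\cG\big)
\]
thus have lower limit at least $\varphi_\Sigma$. By Scheff\'e's argument they converge to $\varphi_\Sigma$ in $L^1$, which is the total variation statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Conditionally on the types, the conclusions of Theorem~\ref{thm:llt} hold in probability. It remains to show that $n^{-1/2}(\E_0Y-n\sum_t\mu(t)\E_pY_t)$ converges to some $N(0,\Sigma')$. Both claims then follow by convolution.

Up to factors that converge in probability, the coordinates of $\Phi_n(p)-p$ have the form $\sum_t(\mu_n(t)-\mu(t))\psi(t)$ with $|\psi(t)|\le d(t)$. By Lemma~\ref{lem:fix},
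\[
 p_n-p=(I-D\Phi(p))^{-1}(\Phi_n(p)-p)+o_{\PP}(n^{-1/2}).
\]
The gradient of $q\mapsto\E_qY_t$ is at most $C(d(t)+d(t)^2\PP_q(\text{not robust}))$. So $q\mapsto\sum_t\mu_n(t)\E_qY_t$ also converges in $C^1$. Hence, up to $o_\PP(1)$, the normalized centring is $\sqrt n\sum_t(\mu_n(t)-\mu(t))\psi(t)$ for a vector valued $\psi(t)=O(1+d(t))$. The Cram\'er--Wold device completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:core}]
Use the incidence graph, with one colour at the vertices, its conjugate at the hyperedges, and alphabets $\{0<1\}$. Its number of nodes is asymptotically a constant multiple of $n$, which only rescales $\Sigma$. Vertices use rule \eqref{eq:core}. A hyperedge emits $1$ if and only if all its other inputs are $1$. Both rules are saturating. The limiting probabilities of the input $1$ are $p$ and $\phi_1(p)$, both in $(0,1)$, and the squared spectral radius of $D\Phi$ is $(\phi_2\circ\phi_1)'(p)$. So (C1)--(C3) hold. If all $r_j=2$, forbidding incidence cycles of lengths $2$ and $4$ gives the uniform simple graph.

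Let $Y$ count the vertices with at least $k$ inputs $1$ and the hyperedges with all inputs $1$. At a fixed point every counted node emits only ones. Hence all vertices of a counted hyperedge are counted, and every hyperedge that sends $1$ to a counted vertex is counted. The counted nodes therefore lie in the core. Conversely, the indicator $x$ of the incidences within the core satisfies $x\le\Psi(x)$. By \eqref{eq:tarski}, $Y(x^*)$ counts exactly the core.

As $p<1$, some degree in $\{1,\dots,k-1\}$ has positive probability. So does some degree above $k$, since otherwise $\phi_2(\phi_1(q))<q$ for all $q>0$. Let $(\theta,\chi)$ satisfy \eqref{eq:group} and \eqref{eq:const}, with $e=0$. Write $\chi_{ab}$ for the value of $\chi$ at a vertex half-edge with input $a$ and output $b$. Multiplying $\chi$ by a function of the colour, we may assume $\chi_{00}=1$. Zero inputs then show that all products in \eqref{eq:const} equal $1$. A vertex of degree less than $k$ with a single input $1$ gives $\chi_{10}=1$. A hyperedge with a single input $1$ then gives $\chi_{01}=1$. A vertex with $j\in\{k,k+1\}$ inputs $1$ gives $e^{\ii\theta_1}\chi_{11}^j=1$, so $\chi_{11}=1$ and $\theta_1=0$. A hyperedge with all inputs $1$ gives $\theta_2=0$. Thus $Y$ is aperiodic.
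\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ks}]
Let $Y$ count the vertices with no input $\sL$ and at least two inputs $*$, and the edges in state $(*,*)$. Suppose that $v$ is a leaf with neighbour $u$. In every fixed point $v$ sends $\sL$, and $u$ sends $\sM$ along all its other half-edges. An input $\sM$ has the same effect as a deleted half-edge. So the fixed points of $G$ correspond to those of $G-\{u,v\}$, and neither $u$, nor $v$, nor an edge at $u$ is counted. If there is no leaf, all messages of $x^*$ are $*$. By induction, $Y(x^*)$ counts the vertices and edges of the core.

Let $(\theta,\chi)$ satisfy \eqref{eq:group} and \eqref{eq:const}. Degree one shows that $\chi(a,\sL)=\chi(\sL,\sL)=\pm1$ for all $a$, and we may assume that the sign is $+$. Inputs all equal to $\sM$ then show that all products in \eqref{eq:const} equal $1$. Inputs all equal to $*$ give $e^{\ii\theta_1}\chi(*,*)^d=1$ for $d=2,3$. Hence $\chi(*,*)=1$ and $\theta_1=0$, and $e^{\ii\theta_2}=\chi(*,*)^2=1$.

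For Poisson degrees put $u=q(\sL)$ and $w=1-q(\sM)$. The recursion is $(u,w)\mapsto(e^{-\lambda w},e^{-\lambda u})$, started at $(0,1)$. Its limit $(u,w)$ consists of the smallest and the largest fixed point of $s\mapsto\exp(-\lambda e^{-\lambda s})$. For $\lambda>e$, the solution of $s=e^{-\lambda s}$ has $\lambda s>1$ and is repelling. So $0<u<w<1$, and $p$ is positive. Moreover $(w-u)/(\log w-\log u)=1/\lambda$. The logarithmic mean exceeds the geometric mean, so the spectral radius $\lambda\sqrt{uw}$ is less than one.
\end{proof}

\section{Maximality of a Planted Fixed Point}\label{app:planted}

Consider a deterministic sequence of admissible assignments $x=x^{(n)}$ such that:
\begin{itemize}
\item[(R1)] $n^{-1}\#\{v:t_v=t,\ x|_v=\xi\}\to\mu(t)\PP_p(\xi)$ for all $t$ and $\xi$;
\item[(R2)] $\sum_v\omega(t_v,x|_v)=O(n)$.
\end{itemize}
Let $\lambda'$ be the sum of $w(\sigma)/(2\ell)$ over the forbidden shapes $\sigma$, where $\ell$ is the length of $\sigma$. It is finite by (C4). Put $\varsigma=e^{-\lambda'}$.

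\begin{lemma}\label{lem:planted}
Under \textup{(R1)} and \textup{(R2)}, $\PP(x^*=x,\ \cG\mid\Psi(x)=x)\to\zeta\varsigma$.
\end{lemma}

\begin{proof}
We condition on $\Psi(x)=x$ throughout. The pairing is then uniform among those that match each state $s$ with $\bar s$. By (R1) and (C1) we have $M/n\to\pi$. By \eqref{eq:tarski}, $x\le x^*$. Let $\Delta=\{h:x^*_h>x_h\}$.

\emph{Step 1: $\E|\Delta|=o(n)$.} Pick a uniform half-edge of colour $\bar c$. By (R1) and (C1), it is asymptotically a given half-edge of that colour in type $t$ with probability $\mu(t)/m_c$, and the inputs at its vertex are independent with law $p$. Its own input is independent of the remaining data, and these determine its output, which has law $p_c$.

The partner of a half-edge in state $(c,a,b)$ is uniform among the half-edges in state $(\bar c,b,a)$. So its type, its position and the other inputs at its vertex asymptotically have the law just described, conditioned on the output being $a$. If $a$ has law $p_c$, this conditioning averages out, and the other inputs are again independent with law $p$.

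Now let $h$ be uniform in $H_c$, and explore a bounded number of generations from $h'$, away from $h$. By induction, the types found converge in law to the Galton--Watson tree in which each new vertex is chosen independently with the weights above. Hence the law of $\Psi^j(\top)_h$ converges to $\Phi^j(\delta_\top)_c$. Since $x_h\le x_h^*\le\Psi^j(\top)_h$,
\[
 \limsup_n\PP(h\in\Delta)\le\sum_a\hgt(a)\big(\Phi^j(\delta_\top)_c(a)-p_c(a)\big).
\]
The right-hand side tends to zero as $j\to\infty$.

\emph{Step 2: transmitting paths.} A \emph{raise} is a pair $(s,a')$ with $s=(c,a,b)$ and $a'>a$. For two raises let $U_x((s,a'),(\tilde s,\tilde a'))$ be $1/(n\pi(\tilde s))$ times the number of ordered pairs $h\ne k$ at a common vertex such that $s_h=s$, $\bar s_k=\tilde s$, and replacing $x_h$ by $a'$ turns $y_k$ into $\tilde a'$. Robust vertices of degree at least $1/\beta$ do not contribute. By (R2), the contribution $U_x^{>L}$ of the degrees above $L$ tends to zero as $L\to\infty$, uniformly in $n$. By (R1), $U_x$ therefore converges to a matrix $U$, and
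\[
 \sum_bU\big(((c,a,b),a'),((\tilde c,\tilde a,\tilde b),\tilde a')\big)
 =\frac{m_c\,p_c(a)}{m_{\tilde c}\,p_{\tilde c}(\tilde a)}\,T\big((c,a,a'),(\tilde c,\tilde a,\tilde a')\big).
\]
The right-hand side does not depend on $\tilde b$. Summing successively over these coordinates, we see that the sum of the entries of $U^\ell$ is at most $C$ times that of $T^\ell$. So $U$ has spectral radius less than one. Hence there are $\eta>0$ and $\rho<1$ such that, for large $n$ and all $\ell$,
\begin{equation}\label{eq:geo}
 (1+\eta)^\ell\|U_x^\ell\|\le C\rho^\ell .
\end{equation}

Give a potential edge between states $s$ and $\bar s$ the weight $(1+\eta)/(n\pi(s))$, and give a set of edges the product of their weights. If $\delta>0$ is small and $n$ is large, every set of at most $\delta n$ potential edges is present with probability at most its weight.

Call a potential path \emph{transmitting} if, for one of its two directions, the receiving half-edges can be given raises such that each raise, applied alone, produces the next one. Define transmitting cycles in the same way. Then \eqref{eq:geo} has three consequences:
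\begin{itemize}
\item[(i)] The transmitting paths with two given terminal half-edges have total weight at most $C/n$.
\item[(ii)] The transmitting cycles of length above $L$ have total weight at most $C\rho^L$.
\item[(iii)] The transmitting cycles through a vertex of degree above $L$ have total weight at most $C\|U_x^{>L}\|$.
\end{itemize}

\emph{Step 3: only cycles matter.} Suppose that $0<|\Delta|\le\delta n$. Draw an arc from $k\in\Delta$ to $h\in\Delta$ if $k\ne h'$ and $k$ lies at the vertex of $h'$. Every $h\in\Delta$ has an incoming arc, because $y_{h'}(x^*)>y_{h'}(x)$. Let $\Delta_0$ be a strongly connected component that no arc enters from outside. Each of its elements has an incoming and an outgoing arc within $\Delta_0$. Let $G_0$ be the connected subgraph formed by the edges that contain an element of $\Delta_0$.

At every vertex of $G_0$ there are distinct half-edges $k$ and $h'$ with $k,h\in\Delta_0$. The output at $h'$ changes when the inputs in $\Delta_0$ are raised to their values in $x^*$. So $G_0$ has minimum degree at least two, and a vertex $v$ of degree $j$ in $G_0$ either is not robust or has $d_v<j/\beta$. By (R2), the number of choices for such a vertex, together with its $j$ half-edges in $G_0$, is at most
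\begin{equation}\label{eq:branch}
 \sum_{v\text{ not robust}}\binom{d_v}j+n2^{j/\beta}\le\gamma^{-j}\sum_v\omega(t_v,x|_v)+n2^{j/\beta}\le C^jn .
\end{equation}
At a vertex of degree two in $G_0$, with half-edges $k$ and $h'$, we have $k\in\Delta_0$ if and only if $h\in\Delta_0$. In that case, raising $x_k$ alone to $x_k^*$ turns $y_{h'}$ into $x_h^*$. Thus either $G_0$ is a transmitting cycle, or it consists of vertices of degree at least three joined by transmitting paths.

In the second case let $u\ge1$ be the number of edges minus the number of vertices of $G_0$, and let $w$ be the number of its vertices of degree at least three. Then $w\le2u$, these degrees sum to $2(u+w)\le6u$, and there are $u+w$ paths. There are at most $2^{6u}$ lists of these degrees and at most $(6u)^{u+w}$ ways to pair the terminal half-edges. By \eqref{eq:branch} and (i), all such graphs with a given $u$ have total weight at most
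\[
 \sum_{w\le2u}C^u\,\frac{n^w}{w!}\,(6u)^{u+w}\Big(\frac Cn\Big)^{u+w}\le\Big(\frac{C'u}n\Big)^u,
\]
where we used $\sum_w(6u)^w/w!\le e^{6u}$. The constant $C'$ does not depend on $\delta$. Choose $\delta\le1/(2C')$. Then the sum over $1\le u\le\delta n$ is $O(1/n)$.

\emph{Step 4: counting cycles.} Call a cycle of $G$ \emph{bad} if $x$ is not the greatest solution of its equations \eqref{eq:cycle}, with all other inputs taken from $x$. If a cycle is bad, replace $x$ on it by the greatest solution. The result $\tilde x$ satisfies $x\le\tilde x\le\Psi(\tilde x)$ and $\tilde x\neq x$, so $x^*\ne x$ by \eqref{eq:tarski}. Conversely, every transmitting cycle of $G$ is bad.

Let $N_L$ count the cycles that are bad or forbidden, have length at most $L$, and use only vertices of degree at most $L$. By (C4), the expected number of forbidden cycles through a vertex of degree above $L$ tends to zero as $L\to\infty$, uniformly for large $n$. Together with Steps~1 and~3, (ii) and (iii), this gives
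\[
 \lim_{L\to\infty}\limsup_{n\to\infty}\big|\PP(x^*=x,\ \cG)-\PP(N_L=0)\big|=0 .
\]
The variable $N_L$ is asymptotically Poisson, by the moment computation of \citet{bollobas80}. Indeed, a bounded set of disjoint potential edges is present with probability asymptotic to $\prod1/(n\pi(s))$. So vertex-disjoint cycles factorize in the factorial moments. Unions of overlapping distinct cycles have more edges than vertices, and contribute $O(1/n)$.

A cycle of length $\ell$ can be rooted and oriented in $2\ell$ ways. By (R1) and the cancellation in \eqref{eq:trace}, a shape $\sigma$ contributes
\[
 \frac{w(\sigma)}{2\ell}\,\E_p\big(F-1+\one\{\sigma\text{ is forbidden}\}\big)
\]
to the limiting mean, since exactly one of the $F$ solutions is not bad. As $L\to\infty$, the mean increases to $\sum_\ell\lambda_\ell+\lambda'$. The lemma follows from \eqref{eq:zeta}.
\end{proof}

\section{The Expected Number of Fixed Points}\label{app:count}

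Put $r=\dim V_-$ and $r_+=\dim V_+$. Subscripts $\pm$ denote components and blocks with respect to $V_+\oplus V_-$. Let $\GG$ be the compact group of maps $\chi$ from $\cS$ to the unit circle with $\chi(s)\chi(\bar s)=1$. Let $\GG_0$ be the subgroup of those that depend on the colour only. We first show that stability excludes hidden arithmetic constraints on the state counts.

\begin{lemma}\label{lem:aper}
If $\chi\in\GG$ satisfies \eqref{eq:const} with $\theta=0$, then $\chi\in\GG_0$.
\end{lemma}

\begin{proof}
Fix $(c,a,b)\in\cS$ with $a\ne\top$. Grow $\ell$ generations of the Galton--Watson tree from the proof of Lemma~\ref{lem:planted}, entered through an unpaired half-edge $h$ of colour $c$. Give the other unpaired half-edges independent inputs with law $p$. Together with $x_h$, these determine all messages on the tree. The output at $h$ has law $p_{\bar c}$ and does not depend on $x_h$.

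Raise $x_h$ from $a$ to $\top$. The expected number of other unpaired half-edges whose output changes is a row sum of $T^\ell$, which tends to zero. Since $p_{\bar c}(b)>0$, there is a finite tree, with a choice of inputs, for which the output at $h$ is $b$ and no other unpaired output changes.

By \eqref{eq:const}, the product of $\chi$ over all half-edges of this tree is the same for both values of $x_h$. Paired half-edges cancel. Hence $\chi(c,a,b)=\chi(c,\top,b)$, so $\chi$ does not depend on the input. As $\chi(s)=\chi(\bar s)^{-1}$, it does not depend on the output either.
\end{proof}

Let $Y^\circ$ be either the empty statistic or, if $Y$ is aperiodic, $Y$ itself. Denote its dimension by $\nu^\circ$. Let $y_n\in\Z^{\nu^\circ}$ satisfy $(y_n-\E_0Y^\circ)/\sqrt n\to\hat y$, and put
\[
 E_n=\{x\text{ is admissible},\ Y^\circ=y_n\}.
\]
The next proof uses the classical Fourier approach to conditional limit theorems; see e.g.\ \citet{holst81}.

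\begin{lemma}\label{lem:local}
The pair $(Z_-,Y^\circ_\infty)$ has a density $\varphi^\circ$. There is a constant $\kappa>0$, depending only on $\cS$ and $\pi$, such that
\[
 n^{(r+\nu^\circ)/2}\,\PP_0(E_n)\longrightarrow\kappa\,\varphi^\circ(0,\hat y).
\]
The law of $(z,\widehat Y)$ given $E_n$ converges to the law of $(Z,Y_\infty)$ given $Z_-=0$ and $Y_\infty^\circ=\hat y$. Moreover, $\PP_0(E_n\mid x|_v)\le C\,\PP_0(E_n)$ for large $n$, uniformly in $v$ and $x|_v$.
\end{lemma}

\begin{proof}
Let $\GG^\circ$ be the compact Lie group of all pairs $u=(\theta,\chi)$ that satisfy \eqref{eq:group} for $Y^\circ$. Let $J_v(u)$ be the product in \eqref{eq:const} at the vertex $v$. For each $\theta$, the possible $\chi$ form a coset of $\GG$. Integrating with respect to Haar measure, first over this coset and then over $\theta$, gives
\begin{equation}\label{eq:fourier}
 \one_{E_n}=\int_{\GG^\circ/\GG_0}e^{-\ii\theta\cdot y_n}\prod_vJ_v(u)\,du .
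\end{equation}
The integrand is invariant under $\GG_0$ by the conditions on the numbers $|H_c|$. Near the identity, the quotient has coordinates $(g,\theta)\in V_-\times\R^{\nu^\circ}$, given by $\chi=\exp(\ii g+\ii\theta\cdot e/2)$. In them $du=\kappa(2\pi)^{-r-\nu^\circ}dg\,d\theta$, where $\kappa$ depends only on $\GG/\GG_0$ and the inner product. Since $\E_0M$ is symmetric and $g$ is antisymmetric, the integrand equals
\[
 \exp\big(\ii\sqrt n\,\ip gz+\ii\theta\cdot(Y^\circ-y_n)\big).
\]

For a vertex of type $t$, let $\tau_t(u)=1-|\E_pJ_v(u)|^2$ be the variance of $J_v(u)$. As $p$ is positive, the zero set of $\tau_t$ is the closed subgroup on which $J_v$ does not depend on the inputs. By aperiodicity and Lemma~\ref{lem:aper}, these subgroups, for $\mu(t)>0$, intersect in $\GG_0$. Closed subgroups of a compact Lie group satisfy the descending chain condition, so a finite set $\mathcal T_0$ of such types already has this intersection.

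The Hessian of $\sum_{t\in\mathcal T_0}\tau_t$ at the identity is twice the sum of the variances of $X_t(g)+\theta\cdot Y^\circ_t$. A null direction would generate a one-parameter subgroup of $\GG_0$, so the Hessian is positive definite. This shows that $(Z_-,Y_\infty^\circ)$ is nondegenerate. By compactness it also gives
\[
 \sum_{t\in\mathcal T_0}\tau_t(u)\ge\operatorname{dist}(u,\GG_0)^2/C .
\]

Multiply \eqref{eq:fourier} by $\exp(\ii\ip{\tilde g}z+\ii\tilde\theta\cdot\widehat Y)$, for fixed $\tilde g\in V$ and $\tilde\theta\in\R^\nu$, and take $\PP_0$-expectations. The integrand factorizes over the vertices. For the types in $\mathcal T_0$, replacing $p$ by $p_n$ changes variances by a bounded factor, and the new multiplier changes standard deviations by $O(n^{-1/2})$. Each of these types occurs at least $n/C$ times. So the modulus of the expected integrand is at most
\[
 C\exp\big(-n\operatorname{dist}(u,\GG_0)^2/C\big).
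\]
Rescale $(g,\theta)$ by $n^{-1/2}$. By Lemma~\ref{lem:cov}(a) and dominated convergence, $n^{(r+\nu^\circ)/2}$ times the integral converges to
\[
 \frac{\kappa}{(2\pi)^{r+\nu^\circ}}\iint\E\exp\big(\ii\ip{g+\tilde g}Z+\ii\tilde\theta\cdot Y_\infty+\ii\theta\cdot(Y_\infty^\circ-\hat y)\big)\,dg\,d\theta .
\]
By Fourier inversion this is $\kappa\varphi^\circ(0,\hat y)$ times the characteristic function of the asserted conditional law. The bound on the integrand remains valid when the inputs at one vertex are fixed. This proves the last assertion.
\end{proof}

For admissible $x$ define $W(x)=\PP(\Psi(x)=x)/\PP_0(x)$. It depends on $x$ only through $M$.

\begin{lemma}\label{lem:weight}
Uniformly over admissible $x$ with $|z|\le R$,
\[
 W(x)=(1+o(1))\,\kappa^{-1}(2\pi n)^{r/2}\,2^{-r_+/2}\,e^{|z|^2/4}.
\]
\end{lemma}

\begin{proof}
We compare two auxiliary laws for the states, neither of which involves the rule. Under $\PP_1$, all inputs and all outputs are independent with law $p_n$. Under $\PP_2$, we take a uniform pairing and independent inputs with law $p_n$, and give $h$ the state $(c(h),x_h,x_{h'})$. A configuration of states with the same admissible counts $M$ as $x$ has probability $\PP_0(x)^2$ under $\PP_1$. Under $\PP_2$ it has probability $\PP_0(x)\PP(\Psi(x)=x)$. Hence $W=\PP_2(M)/\PP_1(M)$.

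Both laws of $M$ are products of multinomial laws with mean $\E_0M$. There is one trial per half-edge under $\PP_1$, and one per edge under $\PP_2$. By Stirling's formula, uniformly for bounded $z$,
\[
 \PP_1(M)=c_{1,n}\,e^{-|z|^2/2+o(1)},\qquad\PP_2(M)=c_{2,n}\,e^{-|z|^2/4+o(1)} .
\]
Thus $W=(1+o(1))\,c_ne^{|z|^2/4}$ for some constants $c_n$.

The proof of Lemma~\ref{lem:local} applies to $\PP_1$, with single half-edges in place of vertices and with $\Gamma=I$. It shows that admissibility has $\PP_1$-probability $(1+o(1))\kappa(2\pi n)^{-r/2}$, and that, given admissibility, $z$ converges to $N(0,I)$ on $V_+$. Under $\PP_2$, the vector $z$ converges to $N(0,2I)$ on $V_+$. The density of the latter law with respect to the former is $2^{-r_+/2}e^{|z|^2/4}$. Comparing the probabilities of the unit ball determines $c_n$.
\end{proof}

\begin{lemma}\label{lem:gauss}
The measure
\[
 \Pi(dz,dy)=\zeta\,2^{-r_+/2}(\det\Gamma_{--})^{-1/2}\,e^{|z|^2/4}\ \PP(Z\in dz,\ Y_\infty\in dy\mid Z_-=0)
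\]
is a centred Gaussian probability measure with second marginal $N(0,\Sigma)$.
\end{lemma}

\begin{proof}
The block $\Gamma_{--}$ is positive definite by Lemma~\ref{lem:local}. Given $Z_-$, the covariance of $Z_+$ is $\Xi=\Gamma_{++}-\Gamma_{+-}\Gamma_{--}^{-1}\Gamma_{-+}$. We have
\[
 I-B=\begin{pmatrix}2I-\Gamma_{++}&-\Gamma_{+-}\\ \Gamma_{-+}&\Gamma_{--}\end{pmatrix},
 \qquad\text{so}\qquad
 \det(I-B)=\det\Gamma_{--}\,\det(2I-\Xi).
\]
Replacing $\Gamma$ by $(1-s)I+s\Gamma$, $0\le s\le1$, replaces $B$ by $sB$. By Lemma~\ref{lem:cov}(b), the corresponding symmetric operators $2I-\Xi$ are never singular. They depend continuously on $s$ and equal $I$ at $s=0$. Hence $2I-\Xi$ is positive definite. So $\Pi$ is a multiple of a centred Gaussian law, and its mass is
\[
 \zeta\,(\det\Gamma_{--})^{-1/2}\det(2I-\Xi)^{-1/2}=1 .
\]

Tilting the law of $(Z,Y_\infty)$ by $e^{\theta\cdot Y_\infty}$ shifts $Z$ by $u=\Lambda^*\theta$. After this shift, the conditional mean of $Z_+$ given $Z_-=0$ is $w=u_+-\Gamma_{+-}\Gamma_{--}^{-1}u_-$. Therefore
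\[
 2\log\int e^{\theta\cdot y}\,d\Pi=\theta\cdot\Sigma_0\theta-\ip{u_-}{\Gamma_{--}^{-1}u_-}+\ip w{(2I-\Xi)^{-1}w}.
\]
The operator $I+S-\Gamma$ has lower diagonal block $-\Gamma_{--}$, with Schur complement $2I-\Xi$. By block inversion, the last two terms add up to $\ip u{(I+S-\Gamma)^{-1}u}$. The right-hand side thus equals $\theta\cdot\Sigma\theta$.
\end{proof}

\end{document}
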